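# Global Finite-Temperature Phase Diagrams of a Two-Component Fermi-Bose Mixture with Thermal Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a repulsive mixture of bosons and paired two-component fermions in mean-field theory, without assuming that the bosons are condensed, the fermions degenerate, or the gap small. We prove that the first-order lines in the chemical potential plane form a tree at every temperature and every Fermi-Fermi scattering length. For $m_B\le 4m_F$ the tree has at most three free ends and two triple points. The bound on the ends is attained when bosonic exchange is included. For every choice of masses and couplings, three phases coexist in an open range of temperatures. We apply these results to fermions trapped inside a large Bose gas.

## I. Introduction

Bosons and fermions reach superfluidity by different routes: bosons condense directly, while fermions must first pair. When the two species repel each other, both transitions compete with demixing. This competition can be studied in the laboratory, where a mixture with both components superfluid has been realized [1].

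At zero temperature, the possible phase separations were classified by Viverit, Pethick and Smith [2], and the analysis was extended to interacting fermions in Refs. [3,4]. Fodor and Ling [5] took it to finite temperature with a Landau-Ginzburg expansion. They found a single first-order line, which ends at a tricritical point and always has a boson-free phase on one side. Ramachandhran, Bhongale and Pu [6] studied the stability of the same model numerically.

Both Refs. [5] and [6] take all bosons to be condensed. This assumption fails wherever the boson density is small, which includes the tricritical point. Thermal bosons have been treated numerically for unpaired fermions [7,8]. For Bose-Bose mixtures they are known to produce triple points and a liquid-gas transition between uncondensed phases [9–11]. We know of no global analysis that includes both thermal bosons and pairing.

Here we give such an analysis for uniform mean-field states. We take $g_{BB},g_{BF}>0$ and allow any Fermi-Fermi scattering length. In Sec. II we introduce the thermodynamic potential and prove the inequalities that control it. In Sec. III we determine the structure of the phase diagram. Section IV treats a trapped mixture, and Sec. V states the limits of the results.

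## II. Mean-Field Thermodynamic Potential and Matsubara Expansion

We use the units of Ref. [5]. With $A=\hbar^2(3\pi^2)^{2/3}/2m_F$, the units are:

- $g_{BB}^2A^3/g_{BF}^4$ for $\mu_F$, $T$ and $\Delta$;
- $g_{BB}^3A^3/g_{BF}^5$ for $\mu_B$;
- $g_{BB}^2A^3/g_{BF}^5$ for the boson density $n$;
- $g_{BF}^2/g_{BB}$ for the Fermi-Fermi coupling $U_0$, where $1/U_0$ may be any real number.

Thermal bosons bring in the parameters
$$\lambda=g_{BB}/g_{BF},\qquad M=m_B/m_F,\qquad c=\tfrac{3\sqrt\pi}{8}\lambda M^{3/2}.$$
At $T>0$, the equilibrium states are the global minima over $n\ge0$ and $x=\Delta^2\ge0$ of
$$\Omega=f(n)-\mu_Bn-p(\mu,x),\qquad \mu=\mu_F-n. \tag{1}$$
The fermionic part is that of Ref. [5]:
$$p=\frac{x}{U_0}+\frac34\int_0^\infty\!\sqrt\epsilon\left[2T\ln\Big(2\cosh\frac{E}{2T}\Big)-\xi-\frac{x}{2\epsilon}\right]d\epsilon,$$
with $\xi=\epsilon-\mu$ and $E=\sqrt{\xi^2+x}$. The bosonic part is
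$$f=f_0(n)+\tfrac12\eta n^2-\tfrac12(\eta-1)(n-n_c)_+^2,\qquad n_c=\zeta(\tfrac32)\,cT^{3/2}. \tag{2}$$
Here $f_0$ is the ideal-gas free energy. Below $n_c$, $f_0'=(T/\lambda)\ln z$ with $n=cT^{3/2}\mathrm{Li}_{3/2}(z)$. Above $n_c$, $f_0'=0$.

The choice $\eta=1$ gives the imperfect Bose gas used in Refs. [10,11]. The choice $\eta=2$ includes exchange and gives the leading free energy of a dilute Bose gas [12]. We allow any $\eta\ge1$. Setting $c=0$ returns the potential of Ref. [5].

### A. Bosons

Let $\chi_k=\mathrm{Li}_{1/2-k}(z)$ and $H=3\chi_1^2-\chi_0\chi_2$. For $n<n_c$,
$$f''=\eta+\frac1{\lambda c\,T^{1/2}\chi_0},\qquad f'''=-\frac{\chi_1}{\lambda c^2T^2\chi_0^3},\qquad f''''=\frac{H}{\lambda c^3T^{7/2}\chi_0^5}. \tag{3}$$
Thus $f''$ falls from $\infty$ to $\eta$. For $n\ge n_c$ we have $f''=1$, taking the right-hand value at $n_c$.

The coefficient of $z^N$ in $H$ is
$$H_N=\frac N2\sum_{j=1}^{N-1}\varphi(j/N),\qquad \varphi(v)=\frac{8v(1-v)-1}{\sqrt{v(1-v)}}.$$
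The function $\varphi$ is concave, with antiderivative $2(2v-1)\sqrt{v(1-v)}$. Each midpoint value is at least its cell average, so $H_N\ge(N-1)\sqrt{2N-1}$.

Divide this bound by the coefficient of $z^N$ in $z^2(1-z)^{-5/2}$. The quotient equals $64/35$ at $N=5$, and it grows by the factor $2N/\sqrt{4N^2-1}$ at each step. The exact values $H_2=2$, $H_3=7/\sqrt2$ and $H_4=4+8/\sqrt3$ give quotients above $1.96$. This proves the first of the bounds
$$H\ge\frac{64}{35}\frac{z^2}{(1-z)^{5/2}},\qquad \chi_1^2\le\frac{z^2}{(1-z)^3},\qquad \chi_0\chi_1\le\frac\pi2\frac{z^2}{(1-z)^2}. \tag{4}$$
The second follows from $\sqrt{j(N-j)}\le N/2$. For the third, convexity bounds the coefficient of $z^N$ by
$$\frac N2\int_{1/2}^{N-1/2}\frac{dv}{\sqrt{v(N-v)}}\le\frac{\pi N}2-\sqrt{2N}\le\frac\pi2(N-1).$$
Equations (3) and (4) give $f''''>0$ and
$$\frac{T^{5/2}(f'''')^3}{|f'''|^4}=\frac\lambda c\frac{H^3}{\chi_0^3\chi_1^4}\ge\frac\lambda c\Big(\frac{128}{35\pi}\Big)^3>\frac{2.37}{M^{3/2}}. \tag{5}$$
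Since $|f'''|$ decreases with $n$, it is also at least its limit at $n_c$:
$$|f'''|\ge(2\pi\lambda c^2T^2)^{-1}. \tag{6}$$

We need two more facts, stated in terms of $\tau=\sqrt{-\ln z}$:
$$H>\chi_1^2\ \text{ for }\tau\ge0.6;\qquad \rho\equiv\frac{H}{\chi_0^2\chi_1}\ \text{ increases strictly with $\tau$ for }\tau\le0.6. \tag{7}$$
The first follows from Eq. (4), because $\frac{64}{35}\sqrt{1-e^{-0.36}}>1$.

For the second, the standard polylogarithm expansion [13] gives
$$\Phi\equiv\tau\chi_0=\sqrt\pi+\tau\sum_{k\ge0}\zeta(\tfrac12-k)\frac{(-\tau^2)^k}{k!}=\sqrt\pi-1.4604\tau+0.2079\tau^3-0.0127\tau^5-0.0014\tau^7+\cdots.$$
By the functional equation of $\zeta$, the coefficients from $\tau^3$ on decrease in modulus by at least a factor $2\pi$ per term. Hence, on $[0,0.6]$,
$$0.94\le\Phi\le1.78,\quad-1.47\le\Phi'\le-1.23,\quad0\le\Phi''\le0.75,\quad|\Phi'''|\le1.25.$$
The function $\Psi\equiv\tau^3\chi_1=(\Phi-\tau\Phi')/2$ then obeys $\Psi\ge0.83$, $|\Psi'|\le0.225$ and $|\Psi''|\le0.75$. Now
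$$\rho=\frac{d(\chi_1/\chi_0^3)}{d(1/\chi_0)}=\frac{\Psi'}{2\Phi\Psi}-\frac{3\Phi'}{2\Phi^2},$$
and therefore
$$2\Phi^3\rho'=6\Phi'^2-3\Phi\Phi''-\Phi\Phi'\frac{\Psi'}\Psi+\Phi^2\Big(\frac{\Psi'}\Psi\Big)'\ge9.07-4.01-0.71-3.10>0.$$

### B. Fermions

For $j\ge0$, let $\omega_j=(2j+1)\pi T$ and define
$$R_j=\sqrt{\mu^2+x+\omega_j^2},\qquad \sigma_j=s_j^2=\frac{R_j-\mu}2,\qquad W_j=\frac1{s_j^3R_j},\qquad h_j=3\mu s_j+2s_j^3.$$
Equivalently, $h_j=-\mathrm{Re}\,(-\mu+i\sqrt{x+\omega_j^2})^{3/2}$, so $\partial_\mu h_j=3s_j/2$ and $\partial_xh_j=3/(8s_j)$.

In the derivatives of $p$ we insert
$$\frac{\tanh(E/2T)}{2E}=2T\sum_j\frac1{E^2+\omega_j^2}$$
and use $\int_0^\infty\epsilon^{-1/2}(\epsilon+w)^{-1}d\epsilon=\pi w^{-1/2}$. This shows that $p_{xx}$, $p_{x\mu}$, and every derivative of order three or higher equal $2\pi T$ times the sum of the same derivative of $h_j$. These sums converge absolutely. In particular,
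$$p_{xx}=-\frac{3\pi T}{32}\sum_jW_j<0,\qquad p_{x\mu}=\frac{3\pi T}8\sum_jW_j\sigma_j>0. \tag{8}$$
Moreover, $p_x(\mu,0)$ runs from $-\infty$ to $\infty$ with $\mu$, and $p_x\to-\infty$ as $x\to\infty$. So $p$ has a unique maximum in $x$, and the gap is nonzero exactly above a threshold $\mu^\#$.

Write $P(\mu)=\max_xp$. Then $P'$ is the Fermi density and $\kappa=P''$ is the compressibility. As is known [14], $\kappa$ jumps upward at $\mu^\#$. It goes from $\kappa_-$ to $\kappa_+=\kappa_-+p_{x\mu}^2/|p_{xx}|$.

**Normal state.** For $\mu<\mu^\#$,
$$\kappa=\tfrac32\int_0^\infty\sqrt\epsilon\,k(\mu-\epsilon)\,d\epsilon,\qquad k(\xi)=[4T\cosh^2(\xi/2T)]^{-1}.$$
Integration by parts gives $\kappa'=\frac34\int_0^\infty\epsilon^{-1/2}k(\mu-\epsilon)\,d\epsilon>0$. A convolution of log-concave functions is log-concave [15], so
$$\kappa''/\kappa'\le\kappa'/\kappa. \tag{9}$$
A second integration by parts gives, for $\alpha\ge0$,
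$$\frac{\kappa''-\alpha\kappa'}{k(\mu)}=\frac38\int_0^\infty\epsilon^{-3/2}\Big[1-(1+2\alpha\epsilon)\frac{k(\mu-\epsilon)}{k(\mu)}\Big]d\epsilon .$$
The right side decreases strictly with $\mu$, because $k$ is strictly log-concave. Consequently,
$$\text{if }\kappa''/\kappa'=\alpha\ge0\text{ at some }\mu,\text{ then }\kappa''/\kappa'>\alpha\text{ at every smaller }\mu. \tag{10}$$

**Paired state.** For $\mu>\mu^\#$ we prove
$$\kappa'>0,\qquad X\equiv\frac{T^{5/2}(\kappa'')^3}{(\kappa')^4}\le\min\Big\{0.28,\ 1.12\sqrt{T/R_0}\Big\}. \tag{11}$$
These statements are invariant under rescaling the energies and $1/U_0$, so we set $T=1$. Then $R_0\ge\pi$.

By Eq. (8), $dx/d\mu=4u$, where $u=\sum W_j\sigma_j/\sum W_j>\sigma_0$. Dropping the index $j$, define
$$\gamma=\frac{u-\sigma}{\sigma},\qquad\delta=\frac{u-\sigma}R,\qquad\Gamma=6+3\gamma+4\delta.$$
Let $D=\partial_\mu+4u\,\partial_x$, with $u$ held fixed when $D$ is iterated. Differentiating along the gap equation $p_x=0$ gives
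$$\kappa'=D^3p,\qquad\kappa''=D^4p+3(D^2p_x)^2/|p_{xx}|.$$
From $4\sigma(\sigma+\mu)=x+\omega^2$ we obtain
$$D\sigma=\delta,\quad DR=1+2\delta,\quad D\gamma=-\frac{\gamma(1+\gamma)}R,\quad D\delta=-\frac{2\delta(1+\delta)}R.$$
Starting from $Dh=\frac32(s+u/s)$, these rules give
$$D^2h=-\frac{3\gamma\delta}{4s},\qquad D^3h=\frac{3\delta^2\Gamma}{8s^3},\qquad D^2\partial_xh=\frac3{32}W\delta\,(4+3\gamma+4\delta),$$
$$D^4h=-\tfrac38W\delta^2\big(24+24\gamma+48\delta+\tfrac{15}2\gamma^2+18\gamma\delta+24\delta^2\big).$$
Applying the Cauchy-Schwarz inequality with weights $W_j$ to $(D^2p_x)^2$ leaves
$$\kappa'=\frac{3\pi}4\sum_jt_j,\qquad\kappa''\le\frac{3\pi}4\sum_jt_jr_j, \tag{12}$$
where
$$t=\frac{\delta^2\Gamma}{s^3},\qquad r=\frac{6\gamma(2+\gamma+3\delta)}{R\,\Gamma}=\frac\gamma R\Big(2+\frac{10\delta}\Gamma\Big).$$
For every $j$ we have $\gamma>-1$ and $\delta>-\frac12(1-R_0/R)$. Hence $\Gamma>1$, which proves $\kappa'>0$.

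Next we bound $r_j$. If $\gamma_j\ge0$, then $r_j\le r_0$, since $Rr$ increases with both $\gamma$ and $\delta$. If $\gamma_j<0$ and $r_j>0$, then $Rr$ increases with $|\gamma|$ and $|\delta|$. With $v=R_0/R_j$, this gives
$$R_0r_j\le\frac{3v(1-3v)}{1+2v}\le\frac15.$$

We also need a bound on $\gamma_0$. Since $\sigma_0\le R_0$, we have $\sigma_j/\sigma_0\ge(R_j+R_0)/2R_0$. Also $R_j^2\ge R_0^2+(2\pi j)^2$. Comparing the sum with an integral and substituting $2\pi j=R_0\sinh a$, we find
$$\gamma_0\le\sum_{j\ge1}\frac{s_0R_0}{s_jR_j}\le\frac{R_0}{2\pi}\int_0^\infty\mathrm{sech}\frac a2\,da=\frac{R_0}2. \tag{13}$$

*Case $\gamma_0\ge1/10$.* Here $r_0\ge1/(5R_0)$, so $\kappa''\le r_0\kappa'$ and $X\le4r_0^3/(3\pi t_0)$. Put $e=\delta_0/\Gamma_0$ and $\theta=\sigma_0/R_0$. Then
$$\frac1{\Gamma_0}=\frac{1-4e}{3(2+\gamma_0)},\qquad \theta\ge\frac{3e}{1-4e},\qquad s_0\ge\frac\pi{2\sqrt{(1-\theta)R_0}},$$
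where the last inequality comes from $4\sigma_0(R_0-\sigma_0)\ge\pi^2$. It follows that
$$X\le\frac8{9\pi^2}(2+10e)^3\sqrt{(1-4e)(1-7e)}\,\frac{\gamma_0}{(2+\gamma_0)\sqrt{R_0}}\le\frac{1.111\,\gamma_0}{(2+\gamma_0)\sqrt{R_0}}.$$
In the last step we bounded the square root by $1-11e/2$. The product $(2+10e)^3(1-11e/2)$ peaks at $e=19/220$, where it is below $12.33$. Equation (13) now gives $X\le1.111/4<0.28$.

*Case $\gamma_0<1/10$.* Here every $r_j\le1/(4R_0)$. Successive $R_j$ differ by at most $2\pi\le2R_0$, so some $j$ has $2R_0\le R_j\le4R_0$. For this $j$ we have $|\delta_j|\ge1/5$ and $s_j^3\le8R_0^{3/2}$. Hence $\kappa'\ge(3\pi/800)R_0^{-3/2}$, and $X\le1.33R_0^{-3/2}<0.24$.

This proves Eq. (11). Together with $P\ge\frac25\mu_+^{5/2}$, the results above show that $\kappa$ increases strictly from $0$ to $\infty$.

## III. Phase Diagrams in Chemical Potential Space

Every phase contains both species at $T>0$. We use the labels

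- (N) for $n<n_c$ and $\Delta=0$;
- (S) for $n<n_c$ and $\Delta\ne0$;
- (BN) for $n>n_c$ and $\Delta=0$;
- (BS) for $n>n_c$ and $\Delta\neq0$.

By a triple point we mean a point where at least three distinct minima of $\Omega$ coexist.

**Theorem.** *Let $T,\lambda,M>0$, $\eta\ge1$ and $1/U_0\in\mathbb R$.*

*(a) The first-order lines in the $(\mu_F,\mu_B)$ plane form a tree. Each branch starts at a free end. As $\mu_F$ increases, any two branches eventually merge, and no branch splits or stops. Each of the two second-order lines is a single arc. At most one of any set of coexisting phases contains a Bose condensate.*

*(b) If $M\le4$, the tree has at most three free ends and at most two triple points, and at most four phases coexist. The same holds for $M>4$ when $\lambda^2T$ is below a positive constant depending only on $M$.*

*(c) For every $\lambda,M,\eta$ and $U_0$, there is an open interval of temperatures in which the diagram has a triple point. At all sufficiently high temperatures, demixing begins at an ordinary critical point between two N phases.*

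*(d) For every $\lambda$, $M$ and $\eta>1$, there are at least three free ends on an open set of $(T,1/U_0)$. The bound on the ends in (b) is therefore attained.*

### A. The spinodal

After eliminating the gap, $\Omega=G(n)-\mu_Bn$ with $G=f(n)-P(\mu_F-n)$. Let $m(K)$ be the inverse of $\kappa$, with $m(K)=\mu^\#$ for $\kappa_-\le K\le\kappa_+$. Define
$$\Lambda(n)=n+m\big(f''(n)\big). \tag{14}$$
Then $G''>0$ where $\mu_F<\Lambda(n)$, and $G''<0$ where $\mu_F>\Lambda(n)$. The function $\Lambda$ diverges as $n\to0$ and as $n\to\infty$. It is continuous except for a possible downward jump at $n_c$, where it takes the lower value.

Define $n_1\le n_2\le n_c$ by $f''(n_1)=\kappa_+$ and $f''(n_2)=\kappa_-$. If either equation has no root below $n_c$, set that density equal to $n_c$. On $(n_1,n_2)$ and on $(n_c,\infty)$, $\Lambda$ has slope one.

There remain the *paired branch* $(0,n_1)$ and the *normal branch* $(n_2,n_c)$. On either one, differentiating $\kappa(\Lambda-n)=f''(n)$ gives
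$$\Lambda'=1-\frac{|f'''|}{\kappa'},\qquad\text{and}\qquad\Lambda''=\frac{f''''}{|f'''|}-\frac{\kappa''}{\kappa'}\ \text{ wherever }\Lambda'=0. \tag{15}$$

**The normal branch has at most one local minimum.** Suppose it had two. Then there would be a local maximum $n_a$ followed by a local minimum $n_b>n_a$. At $n_a$, Eqs. (15) and (9) give
$$0<\frac{f''''}{|f'''|}\le\frac{\kappa''}{\kappa'}\le\frac{|f'''|}{f''}<\frac{|f'''|}{f''-\eta}.$$
By Eq. (3), this implies $H<\chi_1^2$. So $\tau<0.6$ at $n_a$, by Eq. (7).

Both $\tau$ and $m(f'')$ decrease from $n_a$ to $n_b$. Therefore $f''''/|f'''|=\rho/(cT^{3/2})$ decreases, by Eq. (7), while $\kappa''/\kappa'$ increases, by Eq. (10). This makes $\Lambda''(n_b)<0$, a contradiction. The same argument shows that $\Lambda$ is not constant on any subinterval.

**The paired branch has at most one local minimum if $M\le4$.** At a stationary point, $\kappa'=|f'''|$. Since $2.37/4^{3/2}>0.28$, Eqs. (5) and (11) give $f''''>\kappa''$ there. Every stationary point is thus a strict minimum.

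It follows that, if $n_1<n_c$, there is exactly one local minimum in $(0,n_1]$. It lies at $n_1$ precisely when
$$|f'''(n_1)|\ge\kappa'(\mu^\#+0). \tag{16}$$

For $M>4$, a stationary point with $\Lambda''\le0$ requires $X>2.37M^{-3/2}$. By Eq. (11), this forces $R_0\le M^3T/4$. On this compact set of $(\mu/T,x/T^2)$, the quantity $\sqrt T\kappa'$ is bounded by some $C(M)$. Equation (6) excludes such a point if $2\pi\lambda c^2T^{3/2}C(M)<1$. This is an upper bound on $\lambda^2T$ that depends only on $M$.

Under the hypotheses of (b), $\Lambda$ therefore has **at most three local minima**: one on the paired side, one on the normal branch, and one at $n_c$.

For arbitrary parameters, $\Lambda$ is analytic and nonconstant on the paired branch. This holds up to and including the right end, using the variable $\tau$ if $n_1=n_c$. Only finitely many local minima then lie below any given height.

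### B. From the spinodal to the phase diagram

A pair $(n,\mu)$ fixes $\mu_F=n+\mu$ and $\mu_B=f'(n)+P'(\mu)$. Call the pair *stable* if $n$ is a global minimum of $\Omega$ at these chemical potentials. This means that
$$\Omega(n+l)-\Omega(n)=\int_0^l(l-y)\big[f''(n+y)-\kappa(\mu-y)\big]dy\ge0\quad\text{for all }l\ge-n. \tag{17}$$
Since $f''$ is nonincreasing and $\kappa$ is strictly increasing, we obtain a monotonicity rule:

*If $(n,\mu)$ is stable, so is every $(n',\mu')$ with $n'\le n$ and $\mu'\le\mu$. If $\mu'<\mu$, then $n'$ is the only global minimum at its chemical potentials.*

The stable parts of the second-order lines $n=n_c$ and $\mu=\mu^\#$ are therefore single arcs.

At fixed $\mu_F$, the unstable densities are those where $G$ exceeds its convex envelope. They form bounded open intervals, which we call *tie intervals*. The two endpoints of a tie interval are coexisting phases, and the slope of the envelope across it is their $\mu_B$. By the rule, the closure of a tie interval lies inside a tie interval at every larger $\mu_F$.

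Each tie interval contains a point with $\Lambda<\mu_F$, since otherwise $G$ would be convex on it. At its endpoints $\Lambda\ge\mu_F$. Hence **every tie interval contains a local minimum of $\Lambda$**.

Let $\nu_i$ be these local minima, and let $b_i$ be the largest $\mu_F$ at which $\nu_i$ is stable. For $\mu_F>b_i$, let $\beta_i(\mu_F)$ be the slope of the envelope at $\nu_i$. This function is continuous, and the first-order set is the union of the graphs $\mu_B=\beta_i(\mu_F)$.

Suppose two graphs meet. Every density between $\nu_i$ and $\nu_j$ is then either unstable or one of several degenerate minima. All these densities are unstable at larger $\mu_F$, so the graphs coincide from there on. Any two graphs do meet, because $\Lambda$ is bounded between $\nu_i$ and $\nu_j$.

Instability is an open condition. So at the first meeting point of two separate branches their tie intervals are still distinct, and at least three phases coexist.

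At $\mu_F=b_i$ there are two possibilities.

1. If $\nu_i$ is one of several global minima of $\Omega$, its graph starts on an existing first-order line and follows it. Nothing new appears.
2. If $\nu_i$ is the only global minimum, then $b_i=\Lambda(\nu_i)$. Otherwise $G$ would be strictly convex near $\nu_i$, and $\nu_i$ would stay stable at slightly larger $\mu_F$.

In the second case a tie interval opens from zero width, and the tree has a free end at
$$\mu_F=\Lambda(\nu_i),\qquad\mu_B=f'(\nu_i)+P'\big(\Lambda(\nu_i)-\nu_i\big). \tag{18}$$
Every global minimum of $\Lambda$ gives a free end, since $G$ is strictly convex at $\mu_F=\min\Lambda$.

Finally, $G''=1-\kappa(\mu_F-n)$ increases strictly on $n\ge n_c$. To the right of a minimum in this range $G$ is strictly convex, so two condensed phases cannot coexist. This proves (a).

Three local minima allow at most three ends, two mergers, and three simultaneous tie intervals. This proves (b).

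The position of $\nu_i$ determines the nature of the end:

| Position of $\nu_i$ | Nature of the end |
|---|---|
| inside the paired branch | ordinary critical point, S–S |
| $n_1<n_c$ | tricritical point of pairing, with no condensate |
| inside the normal branch | ordinary critical point, N–N |
| $n_c$ | tricritical point of Bose condensation |

The last entry is the point found in Ref. [5]. When $n_c\to0$ and $\kappa=\frac32\sqrt\mu$, Eq. (18) gives their value $(4/9,8/27)$.

This point can disappear altogether. If $\kappa_-\le1$ and $\kappa_+>\eta$, then $\Lambda=n+\mu^\#$ for all $n\ge n_1$, so $n_c$ is not a local minimum. For $M\le4$ the only end is then on the paired side, and Eq. (16) decides its type.

### C. Occurrence of the new points

We first record the temperature dependence of $\kappa_-$. At any fixed $\mu>0$, $p_x(\mu,0)$ diverges logarithmically as $T\to0$. Hence $\kappa_-\to0$ in this limit. For $\mu<0$ we have $p_x(\mu,0)\le1/U_0-\frac{3\pi}8\sqrt{-\mu}$. Hence $\mu^\#$ is bounded below uniformly in $T$, and $\kappa_-\to\infty$ as $T\to\infty$.

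**High temperature.** For fixed $K$, the Boltzmann limit gives $m(K)=-\frac12T\ln T+O(T)$. The density $n=T$ lies below $n_c$ for large $T$. Since $\chi_0\ge\mathrm{Li}_{3/2}(z)$, it satisfies $f''\le\eta+1/\lambda$. Therefore
$$\Lambda(n=T)\le-\tfrac12T\ln T+O(T).$$
On $(0,n_2]$ we have $\Lambda\ge\mu^\#$. On $[n_c,\infty)$, and in the left limit at $n_c$, we have $\Lambda\ge n_c+m(1)$ with $n_c\propto T^{3/2}$. The global minimum is thus inside the normal branch, which proves the second statement of (c). This is the Fermi-Bose counterpart of the liquid-gas point of Refs. [10,11].

**A criterion for several ends.** Suppose $\Lambda$ has $k$ distinct global minima. Between consecutive ones, choose a continuity point where $\Lambda$ is higher. At $\mu_F=\min\Lambda$, each chosen point is a unique and nondegenerate minimum of $\Omega$ at its own $\mu_B$. It therefore stays stable under small changes of $\mu_F$, $T$ and $1/U_0$.

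At a slightly larger $\mu_F$, the chosen points separate at least $k$ tie intervals, and this persists for nearby $T$ and $1/U_0$. So there are at least $k$ ends on an open parameter set. If $k\ge2$, there is also a triple point.

**Two ends.** Let $T_0=\sup\{T:\kappa_-\le\eta\}$, which is positive and finite. For $T>T_0$, let $\Lambda_N$ be the infimum of $\Lambda$ on the normal branch. Let $\Lambda_O$ be its minimum over $(0,n_1]$, together with the point $n_c$ if $\eta>1$. Both are continuous in $T$.

As $T\downarrow T_0$, the normal branch shrinks to a point and $\Lambda_N\to n_c+\mu^\#$. At $T_0$ we have $\kappa_+>\kappa_-=\eta$, so $n_1<n_c$ and $\Lambda_O\le n_1+\mu^\#$. Hence $\Lambda_O<\Lambda_N$ just above $T_0$. At high temperature the inequality is reversed.

At some temperature the two values agree, and they then equal $\min\Lambda$. The infimum $\Lambda_N$ is not reached at $n_2$, because $\Lambda(n_2)>\Lambda(n_1)$. For $\eta>1$ it is not reached at the right end either, because $\Lambda$ jumps down there. So $\Lambda$ has two distinct global minima, and (c) is proved.

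**Three ends.** Let $\eta>1$, and let $\Lambda^0$ be Eq. (14) computed with the normal-state compressibility at all $\mu$. As $T\to0$,
$$\Lambda^0(n_c)\to\tfrac49,\qquad\liminf_{T\to0}\ \inf_{n<n_c}\Lambda^0\ge\tfrac49\eta^2.$$
At high temperature the interior infimum is the lower one. Fix a temperature at which the two have a common value $\Lambda_*$. Because of the jump at $n_c$, this value is attained both at $n_c$ and at an interior point $n_N$.

Now vary $1/U_0$, which moves $\mu^\#$ continuously over the whole real line. For $\mu^\#>\Lambda_*-n_N$ we have $n_2<n_N$ and $\Lambda=\Lambda^0$ on $[n_2,\infty)$. These two minima are then unaffected by pairing.

As $\mu^\#\downarrow\Lambda_*-n_N$, we have $n_2\to n_N$ while $n_2-n_1$ stays bounded away from zero. So $\Lambda(n_1)=n_1+\mu^\#$ falls below $\Lambda_*$. For $\mu^\#>\Lambda_*$, the minimum on $(0,n_1]$ exceeds $\Lambda_*$. At an intermediate coupling there are three global minima, which proves (d).

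## IV. An Application: Trapped Fermions Inside a Large Bose Gas

Consider the geometry of Ref. [5], in which tightly trapped fermions sit inside a much larger Bose cloud. In the local density approximation, $\mu_B$ is constant and $\mu_F(r)$ decreases outward. We now allow the surrounding gas to be partly or wholly thermal.

Since $\partial_n\partial_{\mu_F}\Omega=\kappa>0$, the equilibrium boson density decreases strictly with $\mu_F$ at fixed $\mu_B$. It follows that each $\beta_i$ increases strictly with $\mu_F$. Moving outward, $n$ increases and $\mu=\mu_F-n$ decreases. We can draw three conclusions.

(i) Pairing is lost at most once, and a condensate appears at most once. There is no reentrant shell.

(ii) Each density discontinuity skips a tie interval, and the skipped intervals are disjoint. Under the hypotheses of part (b) of the theorem, a profile has at most three discontinuities.

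(iii) Take a temperature with a triple point, and choose $\mu_B$ slightly below its value there. The line of constant $\mu_B$ crosses two merging branches at different values of $\mu_F$. If the central chemical potential is large enough, the cloud shows **two concentric density discontinuities** in both species, with a shell of the intermediate phase between them.

The single first-order line of Ref. [5] allows only one discontinuity, so (iii) is a direct signature of thermal bosons in this model.

## V. Conclusion

We have determined the global structure of the mean-field phase diagram of a two-component Fermi-Bose mixture with thermal bosons, at all temperatures and across the BCS-BEC crossover. The single first-order line of the fully condensed theory is replaced by a tree, whose ends are among the local minima of the explicit function (14). Any nonzero thermal parameter $c$ produces a triple point in some range of temperatures.

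The bound of three ends holds at all temperatures and couplings for $m_B\le4m_F$. This includes $^7$Li–$^6$Li, $^{23}$Na–$^6$Li and $^{87}$Rb–$^{40}$K. For heavier bosons, parts (a), (c) and (d) hold without change, but we have proved (b) only for small $\lambda^2T$. Any additional ends would have to lie on the paired side, and we have not decided whether they occur.

Finally, these are exact statements about the functional (1) for uniform states. Phonon-induced interactions and critical fluctuations are not included. Mean-field theory is only qualitative near unitarity, and also at temperatures so high that $a_{BF}$ approaches the thermal wavelength. Which of the new points survive in those regimes is a question for a theory beyond mean field.

## References

[1] I. Ferrier-Barbut *et al.*, Science **345**, 1035 (2014).

[2] L. Viverit, C. J. Pethick and H. Smith, Phys. Rev. A **61**, 053605 (2000).

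[3] L. Salasnich and F. Toigo, Phys. Rev. A **75**, 013623 (2007).

[4] M. Tylutki, A. Recati, F. Dalfovo and S. Stringari, arXiv:1601.01471.

[5] M. Fodor and H. Y. Ling, arXiv:1010.1808.

[6] B. Ramachandhran, S. G. Bhongale and H. Pu, arXiv:1102.1450.

[7] Z. Akdeniz *et al.*, arXiv:cond-mat/0112183 and arXiv:cond-mat/0203025.

[8] T. Kim and C.-C. Chien, arXiv:1802.06510.

[9] B. Van Schaeybroeck, arXiv:0901.3048.

[10] P. Jakubczyk, K. Myśliwy and M. Napiórkowski, arXiv:2312.05217.

[11] O. Stachowiak and P. Jakubczyk, arXiv:2501.05910.

[12] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); J. Yin, J. Stat. Phys. **141**, 683 (2010).

[13] *NIST Digital Library of Mathematical Functions*, Eq. 25.12.12.

[14] H. Guo *et al.*, arXiv:1301.2568 and arXiv:1306.3189.

[15] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
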